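\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb R}
\newcommand\1{\mathds 1}
\renewcommand{\r}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bL}{\mathbf L}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\vks}{v_{\rm KS}}
\newcommand{\vhxc}{v_{\rm Hxc}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[The dual charge of an atom]{The dual charge of an atom: existence and Coulomb tail of the exact Kohn--Sham potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum counterpart of the Kantorovich potential of Coulomb optimal transport. For every atom and every bound atomic ion, we prove that the spherically averaged ground-state density has an exact exponential decay rate. We also prove that it has a unique Kohn--Sham potential vanishing at infinity, which is a bounded perturbation of the nuclear attraction. If the decay is slower than the rate set by double ionization, the dual charge totals $N-1$, the exchange-correlation potential behaves like $-1/|\r|$, and the highest occupied level is minus an ionization energy. We verify this condition as $Z\to\infty$, both for $N$ fixed and for $N/Z\to\lambda\in(0,1)$.
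\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Optimal transport with Coulomb cost describes $N$ electrons of prescribed density when their repulsion overwhelms their kinetic energy; see the survey \cite{FGG}. Lelotte proved in \cite{Lel24} that its Kantorovich potential is generated by a positive measure of mass at most $N-1$, which he named the \emph{dual charge}. He later showed \cite{Lel25} that, for a density which is positive everywhere, the potential behaves like $(N-1)/|\r|$ at infinity and the mass is exactly $N-1$. An electron is repelled by the other electrons, but not by itself.

In \emph{Density Functional Theory} (DFT), the Kantorovich potential is a model for the exact \emph{Hartree-exchange-correlation} potential. This is the potential that must be added to the nuclear attraction for non-interacting electrons to reproduce the true ground-state density \cite{KS}. It is expected to obey the same law, which amounts to saying that its exchange-correlation part behaves like $-1/|\r|$. This law, and the identification of the highest occupied level with minus an ionization energy, were derived on physical grounds in \cite{PPLB,LPS,AvB}. They are among the best known exact conditions of DFT, and are imposed as constraints on an effective charge in \cite{Gor,GL}. As pointed out in \cite[Rem.~1]{Lel25}, the law has remained unproved.

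There are two obstacles. The first is the existence of the potential. It is known on lattices \cite{CCR} and in one dimension (see \cite{SPRLG} and the discussion in \cite[Rem.~2.25]{LLO}). In Lieb's class $L^{3/2}(\R^3)+L^\infty(\R^3)$ \cite{Lieb}, existence can actually fail: a three-electron diatomic counterexample is given in the recent preprint \cite{OAI}. The second obstacle is that the tail of the potential depends on the \emph{relative} variations of an exponentially small density, so that lower bounds on the density are needed. Upper bounds are classical \cite{HO,AHHM}. The known matching lower bounds use the positivity of the wavefunction, and hence do not apply to three or more electrons. The Froese--Herbst theory \cite{FH} gives the decay rate over spheres of $\R^{3N}$, which does not determine that of the density; see \cite{FHHS08}.

In this paper we remove both obstacles for all atoms. We then prove the $-1/|\r|$ law under a single condition on the decay rate, and we verify this condition for asymptotically almost all positive ions. We have not been able to verify it for neutral atoms with three or more electrons.

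The main new tool is that the radial density of an atom is log-convex at large distances, up to an integrable error. This follows from the balance of the forces acting outside a ball, in which the repulsion has a sign. The balance is a form of the differential virial theorem \cite{HM}. The sign goes back to Lavine's work on repulsive interactions \cite{Lav}, and was used at the nucleus in \cite{HHT}. Our construction of the potential combines a penalization in the spirit of \cite{ZMP} with the formula for the Pauli potential \cite{LOY}. We read this formula as the energy density of a map into a sphere, as is done in eigenvalue optimization \cite{KSt}. The decomposition along the states of the ion is that of \cite{KD,AvB}.

\section{Theoretical properties of the dual charge of an atom}

\subsection{Decay of the density}
For $Z>0$, consider on $\bigwedge^N L^2(\R^3,\mathbb C^2)$ the Hamiltonian
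$$
H_N=\sum_{j=1}^N\Big(-\Delta_j-\frac Z{|\r_j|}\Big)+\sum_{1\leq i<j\leq N}\frac1{|\r_i-\r_j|}.
$$
Let $E_N$ be the bottom of its spectrum, with $E_0=0$. By the HVZ theorem, its essential spectrum is $[E_{N-1},\infty)$. The energies of single and double ionization are
$$
I=E_{N-1}-E_N,\qquad I_2=E_{N-2}-E_N .
$$
Throughout the paper we assume that $N\geq2$ and $I>0$. By Zhislin's theorem, this holds whenever $N<Z+1$.

We fix any normalized ground state $\Psi$, and we denote by $\rho$ the spherical average of its spin-summed density $\rho_\Psi$. Thus $\rho$ is the density of the ground-state ensemble obtained by rotating $\Psi$, and $\rho=\rho_\Psi$ for an $S$-state. With $r=|\r|$, we set
$$
\sigma=4\pi r^2\rho,\qquad p=-\frac{\sigma'}{2\sigma},\qquad V=\frac{\Delta\sqrt\rho}{\sqrt\rho}=\frac{(\sqrt\sigma)''}{\sqrt\sigma}=p^2-p' .
$$

\begin{theorem}[Exact decay rate of the density]\label{thm:decay}
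The density $\rho$ is positive, and $V+Z/r$ is bounded. There exists $\kappa\geq\sqrt I$ such that
$$
p(r)\to\kappa\quad\text{and}\quad V(r)\to\kappa^2\qquad\text{as }r\to\infty .
$$
In particular $\rho=e^{-2\kappa r+o(r)}$. Moreover, the function
\begin{equation}\label{eq:mono}
r\mapsto p(r)+\frac{Z}{\sqrt{2I}\,r}
\end{equation}
is non-increasing on $[2Z/I,\infty)$.
\end{theorem}
The positivity is due to \cite{FHHS08}. Theorem~\ref{thm:decay} is proved in Section~\ref{sec:decay}.

\subsection{The Kohn--Sham potential}
A real function $v\in L^{3/2}(\R^3)+L^\infty(\R^3)$ is a \emph{Kohn--Sham potential} for $\rho$ if there are a number $\eps_{\rm F}$ and an operator $\gamma$ on $L^2(\R^3)$, with density $\rho$, such that
\begin{equation}\label{eq:aufbau}
2\cdot\1(-\Delta+v<\eps_{\rm F})\leq\gamma\leq2\cdot\1(-\Delta+v\leq\eps_{\rm F}).
\end{equation}
The factor $2$ accounts for spin. Equivalently, $\rho$ is the density of a mixture of ground states of $N$ non-interacting electrons in the potential $v$.

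\begin{theorem}[Existence and uniqueness of the potential]\label{thm:KS}
The density $\rho$ has a Kohn--Sham potential
$$
\vks=-\frac Zr+\vhxc ,
$$
where $\vhxc$ is radial, bounded, smooth away from the origin, and tends to zero at infinity. Any other Kohn--Sham potential for $\rho$ differs from $\vks$ by a constant. The operator $\gamma$ can be taken of finite rank, with highest occupied level $\eps_{\rm HO}=-\kappa^2$. Finally,
\begin{equation}\label{eq:KSvsV}
\vks=V-\kappa^2+O(r^{-2})\qquad\text{as }r\to\infty .
\end{equation}
\end{theorem}
Theorem~\ref{thm:KS} is proved in Section~\ref{sec:KS}.

\begin{remark}
By \cite{OAI}, the existence statement is false for molecules. For the possible anomalies of the potential when the density is not radial, see also \cite{GGB}.
\end{remark}

\subsection{The total dual charge}
By analogy with \cite{Lel24}, we call the distribution $\rho_{\rm ext}=-\Delta\vhxc/4\pi$ the \emph{dual charge} of the atom. We make no claim on its sign. Its total charge is the limit as $R\to\infty$, if it exists, of $\langle\rho_{\rm ext},\chi(\cdot/R)\rangle$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ near the origin. The exchange-correlation potential is $v_{\rm xc}=\vhxc-\rho*|\r|^{-1}$.

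We will use the assumption
\begin{equation}\label{A}\tag{A}
\kappa^2<I_2 .
\end{equation}

\begin{theorem}[Coulomb tail and total dual charge]\label{thm:tail}
Under \eqref{A}, the number $E_N-\eps_{\rm HO}$ is a discrete eigenvalue of $H_{N-1}$. As $r\to\infty$,
\begin{gather*}
\vhxc=\frac{N-1}r+O(r^{-2}),\qquad v_{\rm xc}=-\frac1r+O(r^{-2}),\\
\rho=C\,r^{\frac{Z-N+1}{\kappa}-2}e^{-2\kappa r}\big(1+O(r^{-1})\big),
\end{gather*}
for some $C>0$. In particular, the total dual charge is $N-1$.
\end{theorem}
Theorem~\ref{thm:tail} is proved in Section~\ref{sec:tail}.

\begin{remark}[On the assumption]
The physical derivations take for granted that the lowest state of the ion allowed by symmetry contributes to the tail of $\Psi$. Assumption \eqref{A} only asks that \emph{some} discrete level of the ion does so. By Theorem~\ref{thm:decay}, it can be tested at a finite distance: it holds if and only if the function \eqref{eq:mono} is smaller than $\sqrt{I_2}$ at one radius $r\geq2Z/I$.
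\end{remark}

\section{Heavy ions}

For two electrons it is known that $\kappa^2=I$ \cite{AHHM}, so that \eqref{A} holds. The next result covers arbitrarily many electrons.

\begin{theorem}[The assumption holds for heavy ions]\label{thm:ions}
Let $Z\to\infty$, with either $N$ fixed or $N/Z\to\lambda\in(0,1)$. Then, for any choice of ground states,
$$
\frac{\kappa^2}I\to1\qquad\text{and}\qquad\liminf\frac{I_2}{I}\geq2 .
$$
Hence \eqref{A} and the conclusions of Theorem~\ref{thm:tail} hold for $Z$ large. If $N$ is fixed and $N-1$ electrons fill complete hydrogenic shells ($N=3,11,29,\dots$), then $\eps_{\rm HO}=-I$ exactly for $Z$ large.
\end{theorem}
Theorem~\ref{thm:ions} is proved in Section~\ref{sec:ions}.

\begin{remark}
By compactness, for every $\delta>0$ the $-1/r$ law holds for all $\delta Z\leq N\leq(1-\delta)Z$ once $Z$ is large. It therefore holds for a set of density one among the integer pairs $2\leq N\leq Z$. Neutral and weakly charged atoms are covered by Theorems~\ref{thm:decay} and~\ref{thm:KS}, but for them \eqref{A} remains open when $N\geq3$.
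\end{remark}

\section{Proofs}

\subsection{On the radial equation}
We use the following known facts. Eigenfunctions of $H_n$ belong to $H^2$. They are real-analytic on the connected open set where no two particles (nucleus included) coincide. For eigenvalues below the essential spectrum, they decay exponentially in $H^1$ \cite[Sec.~XIII.11]{RS}. The density $\rho_\Psi$ is smooth away from the origin \cite{FHHS02}, and $e^{Zr}\rho_\Psi$ is locally $C^{1,1}$ on $\R^3$ \cite{FHHS07}. Both properties pass to the spherical average $\rho$.

For completeness, we first reprove the result of \cite{FHHS08}.

\begin{lemma}\label{lem:pos}
We have $\rho>0$ on $\R^3$.
\end{lemma}
\begin{proof}
Let $\mathfrak h\geq0$ be the quadratic form of $H_N-E_N$. Suppose that $\rho$ vanishes on the sphere of radius $r>0$. Then $\Phi=\Psi\1(\max_j|\r_j|<r)$ lies in $H^1$, and testing the equation with $\Phi$ gives $\mathfrak h[\Phi]=0$. So $\Phi$ solves the eigenvalue equation. By analyticity $\Phi=0$, and then $\Psi=0$, a contradiction.

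Suppose that $\rho(0)=0$. Let $\Psi_\ba$ be obtained by translating all the electrons by $\ba$, and let $U=\rho_\Psi*|\r|^{-1}$. Then
$$
\mathfrak h[\Psi_\ba-\Psi]=\mathfrak h[\Psi_\ba]=Z\big(U(0)-U(\ba)\big).
$$
By Newton's theorem, the mean of this quantity over $|\ba|=t$ is $Z\int_0^t\sigma(r)(r^{-1}-t^{-1})\dd r=o(t^2)$. Hence the components of $\mathbf D\Psi=\sum_j\nabla_j\Psi$ lie in the kernel of $H_N-E_N$. They also lie in its range, because $(H_N-E_N)\sum_j\r_j\Psi=-2\mathbf D\Psi$. Thus $\mathbf D\Psi=0$, which is impossible for a non-zero function in $L^2$.
\end{proof}

Write $\r_1=r\omega$ and regard
$$
g(r)=\sqrt N\,r\,\Psi(r\omega,\r_2,\dots,\r_N)
$$
as a vector of $L^2(\mathbb S^2,\mathbb C^2)\otimes\bigwedge^{N-1}L^2(\R^3,\mathbb C^2)$. Then $\sigma=\|g\|^2$, and the Schr\"odinger equation reads
\begin{equation}\label{eq:rad}
g''=A(r)g,\qquad A(r)=K+\frac{\bL^2}{r^2}-\frac Zr+W(r).
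\end{equation}
Here $K=H_{N-1}-E_N\geq I$, the operator $-\bL^2$ is the Laplacian in $\omega$, and $W(r)=\sum_{j\geq2}|r\omega-\r_j|^{-1}$.

Let $\|u\|_r^2=\|u\|^2+r^{-2}\|\bL u\|^2+\sum_{j\geq2}\|\nabla_ju\|^2$. By Hardy's inequality in each $\r_j$, the forms $A(r)$ are a weakly $C^1$ family on the corresponding space, and
\begin{equation}\label{eq:forms}
|\langle u,A(r)u\rangle|+|\langle u,A'(r)u\rangle|\leq C\|u\|_r^2\qquad(r\geq1).
\end{equation}
Since $\Psi\in H^2$, the function $g$ is locally $H^1$ with values in that space.

Let $u$ be obtained from any function in $H^2(\R^{3N})$ as $g$ is obtained from $\Psi$. For $r\geq2$ we have
\begin{multline}\label{eq:ell}
\|u'(r)\|+\|u(r)\|_r+\|u''\|_{L^2(r,r+1)}\\
\leq C\big(\|u\|_{L^2(r-1,r+2)}+\|u''-Au\|_{L^2(r-1,r+2)}\big).
\end{multline}
This is the interior $H^2$ estimate on $\{r<|\r_1|<r+1\}$, followed by the embedding $H^1(r,r+1)\subset L^\infty$ applied to the gradient. The constant does not depend on $r$, because Coulomb potentials are infinitesimally bounded with respect to the Laplacian.

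\subsection{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}
The key estimate is the following. Only the case $\chi=0$ is needed before Section~\ref{sec:ions}.

\begin{lemma}[Balance of forces]\label{lem:force}
Let $r>0$, and let $\chi:\R^3\to[0,1]$ be measurable and vanish outside the ball $B_r$. For $t>r$, define $S(t)\geq0$ by
$$
\frac{S(t)\sigma(t)}{t^2}=\sum_{j\geq2}\Big\langle g(t),\chi(\r_j)\frac{\omega\cdot(t\omega-\r_j)}{|t\omega-\r_j|^3}\,g(t)\Big\rangle .
$$
Then
\begin{equation}\label{eq:force}
p'(r)\leq\frac1{\sigma(r)}\int_r^\infty\big(Z-S(t)\big)\frac{\sigma(t)}{t^2}\dd t .
\end{equation}
\end{lemma}
\begin{proof}
Set $\mathcal E=\langle g,Ag\rangle-\|g'\|^2$. By \eqref{eq:rad},
\begin{equation}\label{eq:E}
\sigma''=4\|g'\|^2+2\mathcal E,\qquad\mathcal E'=\langle g,A'g\rangle .
\end{equation}
Both $\mathcal E$ and $\mathcal E'$ are integrable at infinity, so
$$
\mathcal E(r)=\int_r^\infty\Big(\frac{2\|\bL g\|^2}{t^3}-\frac{Z\sigma}{t^2}-\langle g,W'g\rangle\Big)\dd t .
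$$
Let $Y(\r)=\1(|\r|>r)\,\r/|\r|$. Since $|\Psi|^2$ is symmetric,
$$
-\int_r^\infty\langle g,W'g\rangle\dd t=\sum_{i<j}\int_{\R^{3N}}\frac{\big(Y(\r_i)-Y(\r_j)\big)\cdot(\r_i-\r_j)}{|\r_i-\r_j|^3}\,|\Psi|^2 .
$$
Every integrand is non-negative, because $Y$ is the gradient of the convex function $(|\r|-r)_+$. We keep only the pairs with exactly one electron outside $B_r$, weighted by the value of $\chi$ at the other electron. This bounds the sum from below by $\int_r^\infty S\sigma t^{-2}\dd t$. Hence $-\mathcal E(r)\leq\int_r^\infty(Z-S)\sigma t^{-2}\dd t$.

By the Cauchy--Schwarz inequality, $\|g'\|^2\geq p^2\sigma$. Therefore \eqref{eq:E} gives $p'=2p^2-\sigma''/2\sigma\leq-\mathcal E/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Since $A(r)\geq I-Z/r$, we have the inequality of \cite{HO},
\begin{equation}\label{eq:HO}
V=\frac{\sigma''}{2\sigma}-p^2=\frac{\|g'\|^2}\sigma-p^2+\frac{\langle g,Ag\rangle}\sigma\geq I-\frac Zr .
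\end{equation}
Let $s=\sqrt\sigma$ and $a=\sqrt{I/2}$. For $r\geq2Z/I$, we get $(s'+as)'\geq a(s'+as)$. As $s'+as$ is square integrable, it must be non-positive there. This means $p\geq a$, whence
\begin{equation}\label{eq:tailmass}
\int_r^\infty\sigma\leq\frac{\sigma(r)}{\sqrt{2I}}\qquad(r\geq2Z/I).
\end{equation}
Lemma~\ref{lem:force} now gives $p'\leq Z/(\sqrt{2I}\,r^2)$, which is the monotonicity of \eqref{eq:mono}. In particular, $p$ has a finite limit $\kappa>0$.

It follows that the values of $\sigma$ on $[r-1,r+2]$ are comparable, uniformly for large $r$. By \eqref{eq:E}, $\sigma'''=8\operatorname{Re}\langle g',g''\rangle+2\langle g,A'g\rangle$. So \eqref{eq:forms} and \eqref{eq:ell} yield
$$
\|g'(r)\|^2+|\sigma''(r)|+\|\sigma'''\|_{L^2(r,r+1)}\leq C\sigma(r).
$$
Thus $p''$ is bounded in $L^2(r,r+1)$, and $p'$ is uniformly continuous near infinity. Since $p$ converges, $p'\to0$. Hence $V\to\kappa^2$, and $\kappa^2\geq I$ by \eqref{eq:HO}.

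Near the origin, $\sqrt\rho$ is the product of $e^{-Zr/2}$ and a positive $C^{1,1}$ function. So $V+Z/r$ is bounded there as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KS}}\label{sec:KS}
Let $h_0=-\Delta+V$. By Theorem~\ref{thm:decay}, it is self-adjoint on $H^2(\R^3)$, with essential spectrum $[\kappa^2,\infty)$. Since $h_0\sqrt\rho=0$ and $\rho>0$, zero is its lowest eigenvalue, and is simple. Let $\Pi_0$ be the corresponding projection.

The function $1/\sigma$ is integrable neither at $0$ nor at $\infty$. Therefore, for any function $w$ on $(0,\infty)$,
\begin{equation}\label{eq:flux}
\sigma w^2\in L^1\ \text{ and }\ (\sigma w)'\in L^1\quad\Longrightarrow\quad\sigma w\to0\text{ at both ends}.
\end{equation}

We describe a multiplet of orbitals by an integer $\ell_i\geq0$, an energy $\eps_i\leq0$, an occupation $\nu_i\in(0,2]$ and a real function $y_i$ on $(0,\infty)$. We write
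$$
\varphi_i=\sqrt\sigma\,y_i,\qquad k_i=\frac{\ell_i(\ell_i+1)}{r^2}-\eps_i\geq0,
$$
and we normalize so that $\int_0^\infty\varphi_i^2=(2\ell_i+1)\nu_i$. Let $\Pi_i$ be the projection onto the span of the functions $r^{-1}\varphi_i(r)Y_{\ell_im}(\omega)$. With $y=(y_i)$, the operator $\sum_i\nu_i\Pi_i$ has density $|y|^2\rho$. For a radial function $q$, the eigenvalue equation of $h_0-q$ becomes
\begin{equation}\label{eq:y}
(\sigma y_i')'=\sigma(k_i-q)y_i .
\end{equation}

\begin{lemma}\label{lem:constr}
Let $N\geq3$. There are finitely many mutually orthogonal multiplets, and a smooth function $q$ on $(0,\infty)$, which satisfy \eqref{eq:y} and
\begin{equation}\label{eq:q}
|y|=1,\qquad q=|y'|^2+\sum_ik_iy_i^2,\qquad\int_0^\infty\sigma q<\infty .
\end{equation}
Moreover $\ell_1=0$, $y_1>0$, $\nu_i=2$ whenever $\eps_i<0$, and
\begin{equation}\label{eq:lower}
h_0-q\geq\sum_i\eps_i\Pi_i\qquad\text{as forms on }C_c^\infty(\R^3\setminus\{0\}).
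\end{equation}
\end{lemma}
\begin{proof}
\emph{A penalized problem.} For $M>0$, we minimize
$$
\Tr(h_0\gamma)+\frac M2\int_{\R^3}\frac{(1-\rho_\gamma/\rho)_+^2}{1+r}\,\rho
$$
over the operators $0\leq\gamma\leq2$ with $\Tr(1-\Delta)\gamma<\infty$. Since $h_0\geq c(1-\Delta)-C\Pi_0$, this last trace is bounded along a minimizing sequence. A subsequence converges weakly, and its densities converge in $L^1_{\rm loc}$. By Fatou's lemma and dominated convergence, the limit $\gamma$ is a minimizer. By convexity, we can take it invariant under rotations.

Set $q=M(1-\rho_\gamma/\rho)_+/(1+r)$ and $h=h_0-q$. The first-order condition says that $\gamma$ minimizes $\gamma'\mapsto\Tr(h\gamma')$. Therefore $2\cdot\1(h<0)\leq\gamma\leq2\cdot\1(h\leq0)$. As $q$ is bounded and vanishes at infinity, $\gamma$ has finite rank. Radial eigenvalues are simple, so $\gamma=\sum_i\nu_i\Pi_i$ for multiplets that solve \eqref{eq:y} and \eqref{eq:lower}.

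We cannot have $q\equiv0$, since this would give both $\Tr\gamma\geq N$ and $\Tr\gamma\leq2$. Hence the lowest eigenvalue $\eps_1$ of $h$ is negative, $\nu_1=2$, $\ell_1=0$, and we can take $y_1>0$.

\emph{The bound $|y|\leq1$.} The orbitals lie in $H^2$, so they are bounded, and $\sigma|y'|^2$ is integrable by Hardy's inequality. By \eqref{eq:flux}, $\sigma y'\to0$ at both ends. Let $J$ be a maximal interval on which $|y|>1$. On $J$ we have $q=0$, so \eqref{eq:y} gives $(\sigma|y|')'\geq0$. The function $\sigma|y|'$ has a non-negative limit at the left end of $J$, and a non-positive one at the right end. So $|y|$ is constant on $J$. This forces $J=(0,\infty)$ and $q\equiv0$, which has been excluded.

\emph{Bounds independent of $M$.} Let $\theta(r)=N^{-1}\int_0^r\sigma$. As in \cite{Har}, the functions $\sqrt{\rho/N}\,e^{2\pi ij\theta}$, $1\leq j\leq N$, are orthonormal and belong to $H^1$. Let $\gamma'$ be twice the projection onto their span. Its density is $2\rho$, and so
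$$
-\int\sigma q\leq\Tr(h\gamma)\leq\Tr(h\gamma')=\Tr(h_0\gamma')-2\int\sigma q .
$$
Thus $\int\sigma q\leq C$. Multiplying \eqref{eq:y} by $y_i$, and then using the definition of $q$, we deduce
\begin{equation}\label{eq:unif}
\int\sigma\Big(|y'|^2+\sum_ik_iy_i^2\Big)\leq C,\qquad M\int\frac{(1-|y|^2)^2}{1+r}\,\sigma\leq C .
\end{equation}
In particular the $\eps_i$ are bounded, because $\nu_i=2$ when $\eps_i<0$.

Since $\Tr\gamma\leq N$, the operator $h$ has at most $N/2$ negative eigenvalues. If the sector $\ell$ has a non-positive eigenvalue, then every lower sector has a negative one, so that $\ell^2\leq N/2$. Hence the $\ell_i$ and the number of multiplets are bounded.

\emph{The limit $M\to\infty$.} Along a subsequence, the $\ell_i$ are constant and the $\eps_i$ and $\nu_i$ converge. The $y_i$ converge locally uniformly on $(0,\infty)$, weakly in $H^1_{\rm loc}$, and in $L^2(\sigma\dd r)$ by dominated convergence. The measures $q\dd r$ converge vaguely on $(0,\infty)$ to a measure $\mu$ with $\int\sigma\dd\mu<\infty$. We discard the multiplets whose limit is zero.

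By \eqref{eq:unif}, the limit satisfies $|y|=1$. It solves \eqref{eq:y} with $\mu$ in place of $q$. Test this equation with $\xi y_i$, where $\xi\in C_c^\infty(0,\infty)$, and sum over $i$. Since $y\cdot y'=0$, we find $\mu=q\dd r$, with $q$ given by \eqref{eq:q}. Alternating between \eqref{eq:y} and \eqref{eq:q} shows that $y$ and $q$ are smooth. The function $y_1\geq0$ is a non-trivial solution of \eqref{eq:y}, so it is positive. Finally, \eqref{eq:lower} passes to the limit: each term on its right side either tends to zero in norm, or has $\nu_i=2$ and converges.
\end{proof}

\begin{lemma}\label{lem:q}
The function $q$ of Lemma~\ref{lem:constr} is bounded. The operator $\gamma=\sum_i\nu_i\Pi_i$ satisfies \eqref{eq:aufbau} with $v=V-q$ and $\eps_{\rm F}=0$. If $\eps_*=\max_i\eps_i$, then $q=-\eps_*+O(r^{-2})$ at infinity.
\end{lemma}
\begin{proof}
Let $w_{ij}=y_iy_j'-y_jy_i'$. Since $|y|=1$, Lagrange's identity gives $|y'|^2=\sum_{i<j}w_{ij}^2$. The potential $q$ drops out of the equation for $w_{ij}$: by \eqref{eq:y} and \eqref{eq:flux},
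\begin{equation}\label{eq:wr}
\sigma w_{ij}(r)=\int_0^r\sigma(k_j-k_i)y_iy_j=\int_r^\infty\sigma(k_i-k_j)y_iy_j .
\end{equation}
Together with \eqref{eq:tailmass}, this shows that $q$ is bounded on $[1,\infty)$.

\emph{Near the origin.} Here $\sigma$ is comparable to $r^2$. By \eqref{eq:flux},
\begin{equation}\label{eq:y1}
\sigma y_1'(r)=\int_0^r\sigma(|\eps_1|-q)y_1 .
\end{equation}
Let $\beta(r)=\sup_{(0,r]}y_1$. Then $y_1'\leq Cr\beta$, whence $(1-Cr^2)\beta(r)\leq\liminf_{t\to0}y_1(t)$. So $y_1$ is bounded away from zero near the origin. Divide \eqref{eq:y1} by $\sigma$ and integrate over $(0,1)$. Since $y_1$ is bounded, Fubini's theorem gives $\int_0^1rq\dd r<\infty$.

The function $\varphi_i$ therefore solves $\varphi''=(\ell_i(\ell_i+1)r^{-2}+U)\varphi$ with $\int_0^1r|U|\dd r<\infty$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, applied in the variable $-\log r$, this equation has two solutions asymptotic to $r^{\ell_i+1}$ and $r^{-\ell_i}$. As $\varphi_i=O(r)$, we conclude that $y_i=O(r^{\ell_i})$. Hence $k_iy_i^2=O(1)$ and $(k_j-k_i)y_iy_j=O(1/r)$. By \eqref{eq:wr}, $w_{ij}=O(1)$, and so $q$ is bounded.

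\emph{The occupied levels.} The operator $h=h_0-q$ is now self-adjoint on $H^2$. By \eqref{eq:q}, the orbitals belong to $H^1$. As $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1$, they are eigenfunctions of $h$, and \eqref{eq:lower} holds on $H^1$. Thus $h\geq0$ on the orthogonal complement of the multiplets with $\eps_i<0$. This proves \eqref{eq:aufbau}.

\emph{At infinity.} Since $h$ has finitely many negative eigenvalues, Sturm's oscillation theorem shows that each $\varphi_i$ has finitely many zeros. We may assume $\varphi_i>0$ for large $r$. Then $z=\varphi_i'/\varphi_i$ solves a Riccati equation $z'=U-z^2$ on a whole half-line, with $U$ bounded. Hence $z$ is bounded near infinity.

Suppose that $\eps_i<\eps_j=\eps_*$. Then $k_i-k_j\geq c>0$ for large $r$, and \eqref{eq:wr} gives
$$
\Big(\log\frac{y_j}{y_i}\Big)'(r)\geq\frac{c}{\varphi_i(r)\varphi_j(r)}\int_r^{r+1}\varphi_i\varphi_j\geq c'>0 .
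$$
So every $y_i$ with $\eps_i<\eps_*$ decays exponentially. It follows that $\sum_ik_iy_i^2=-\eps_*+O(r^{-2})$, and that $(k_i-k_j)y_iy_j=O(r^{-2})$ for all pairs $i,j$. By \eqref{eq:wr} and \eqref{eq:tailmass}, $w_{ij}=O(r^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
For $N\geq3$, take $q$, $\eps_*$ and $\gamma$ from Lemma~\ref{lem:q}. For $N=2$, take $q=0$, $\eps_*=0$ and $\gamma=2\Pi_0$. Then
$$
\vks=V-q-\eps_*-\kappa^2
$$
has all the stated properties, by Theorem~\ref{thm:decay}, except possibly uniqueness.

For uniqueness we use an argument close to that of \cite[Thm.~2]{CDG}. Let $(\tilde v,\tilde\gamma,\tilde\eps_{\rm F})$ also satisfy \eqref{eq:aufbau} with density $\rho$. This condition means that $\tilde\gamma$ minimizes $\Tr(-\Delta+\tilde v-\tilde\eps_{\rm F})\gamma'$ over $0\leq\gamma'\leq2$. Since $\gamma$ and $\tilde\gamma$ have the same density, they have the same kinetic energy. So $\gamma$ satisfies \eqref{eq:aufbau} for $\tilde v$ as well.

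The finite-dimensional space $\Ran\gamma$ is then invariant under both Hamiltonians, hence under multiplication by $f=\tilde v-\vks$. It consists of continuous functions, and one of them, $\phi$, is positive on $\R^3\setminus\{0\}$. So $f$ is continuous on that set. The functions $f^n\phi$ are linearly dependent, so $f$ takes finitely many values. It is therefore constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}
Set $Z'=Z-N+1$. The essential spectrum of $K$, as an operator on $\bigwedge^{N-1}L^2$, starts at $I_2>\kappa^2$. So $P=\1(K\leq\kappa^2)$ has finite rank on that space, and $K\geq\kappa_+^2>\kappa^2$ on the range of $1-P$. Let $P_0=\1(K=\kappa^2)$, which may a priori be zero. We write $O_*$ for any vector of norm $O(r^{-2}\sqrt{\sigma(r)})$ as $r\to\infty$.

\begin{lemma}\label{lem:channel}
We have $(1-P_0)g=O_*$. In particular $P_0\neq0$. Moreover, if $Q$ is the eigenprojection of $K$ for an eigenvalue $k^2\leq\kappa^2$, then
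\begin{equation}\label{eq:channel}
(Qg)''=\Big(k^2-\frac{Z'}r\Big)Qg+O_* .
\end{equation}
\end{lemma}
\begin{proof}
Distinguishing whether or not $|\r_j|\leq r/2$, we find
$$
\Big|\frac1{|r\omega-\r_j|}-\frac1r\Big|\leq\frac2{r^2}\Big(|\r_j|+\frac{|\r_j|^2}{|r\omega-\r_j|}\Big).
$$
The functions in $\Ran P$ decay exponentially in $H^1$. So Hardy's inequality gives
\begin{equation}\label{eq:multipole}
\Big\|\Big(W(r)-\frac{N-1}r\Big)P\Big\|\leq Cr^{-2}.
\end{equation}
The ground eigenspace of $H_N$ and the range of $P$ are finite-dimensional and invariant under rotations. They contain only orbital angular momenta up to some $J$ and $J'$, respectively. By the triangle rule, the first electron in $Pg$ has angular momentum at most $J+J'$. Hence $\|\bL^2Pg\|\leq C\sqrt\sigma$. Applying $Q$ to \eqref{eq:rad} now gives \eqref{eq:channel}.

\emph{Levels above $\kappa^2$.} Let $u=(1-P)g$. By \eqref{eq:multipole}, $u''=(1-P)Au+O_*$. Put $b=r^{-2}\sqrt\sigma$. Since $W\geq0$, we have
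$$
\|u\|''\geq\Big(\kappa_+^2-\frac Zr\Big)\|u\|-Cb\qquad\text{wherever }u\neq0 .
$$
By Theorem~\ref{thm:decay}, $b''/b\to\kappa^2<\kappa_+^2$. Choose $r_1$ large, and then $M$ large. The function $\|u\|-Mb$ is non-positive at $r_1$, tends to zero at infinity, and is convex on the part of $(r_1,\infty)$ where it is positive. So it is non-positive on $[r_1,\infty)$, that is, $u=O_*$.

\emph{Levels below $\kappa^2$.} Let $u=Qg$, with $0<k<\kappa$. We have $\|u\|+\|u'\|\leq C\sqrt\sigma$, and $\sqrt\sigma$ decays at the rate $\kappa>k$. Hence
$$
u(r)=\int_r^\infty\frac{\sinh k(t-r)}k\,(u''-k^2u)(t)\dd t .
$$
Let $\vartheta(r)=\sup_{t\geq r}\|u(t)\|/\sqrt{\sigma(t)}\leq1$. By \eqref{eq:channel} and $p\to\kappa$, we get $\vartheta(r)\leq C\vartheta(r)/r+Cr^{-2}$. So $u=O_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Lemma~\ref{lem:channel}, $E_N+\kappa^2$ is a discrete eigenvalue of $H_{N-1}$. Write $g=G+u$ with $G=P_0g$, so that $\sigma=\|G\|^2+\|u\|^2$.

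By \eqref{eq:multipole}, $u''-Au=[W,P_0]g=O_*$. Since also $u=O_*$, the estimate \eqref{eq:ell} gives $\|u'\|+\|u\|_r=O(r^{-2}\sqrt\sigma)$. With \eqref{eq:forms}, we deduce that $\|u\|^2$ and its first two derivatives are $O(r^{-4}\sigma)$.

Let $p_0=\kappa-Z'/(2\kappa r)$. Both $p_0^2$ and $p_0^2-p_0'$ equal $\kappa^2-Z'/r+O(r^{-2})$. By \eqref{eq:channel}, the vector $D=G'+p_0G$ solves $D'=p_0D+O_*$. It tends to zero, so integrating from infinity gives $D=O_*$. Consequently,
$$
\frac{\sigma'}\sigma=-2p_0+O(r^{-2}),\qquad\frac{\sigma''}\sigma=4p_0^2+O(r^{-2}).
$$
The first relation integrates to the asymptotics of $\rho$. The two together give
$$
V=\frac{\sigma''}{2\sigma}-p^2=\kappa^2-\frac{Z'}r+O(r^{-2}).
$$
By \eqref{eq:KSvsV}, $\vhxc=(N-1)/r+O(r^{-2})$. By Newton's theorem, $\rho*|\r|^{-1}$ equals $N/r$ up to an exponentially small term, which gives the behavior of $v_{\rm xc}$. Finally,
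$$
\langle\rho_{\rm ext},\chi(\cdot/R)\rangle=-\frac1{4\pi}\int_{\R^3}\vhxc\,\Delta\big(\chi(\cdot/R)\big)=N-1+O(R^{-1}).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ions}}\label{sec:ions}
In this section, constants do not depend on $Z$.

\begin{proof}[Proof for fixed $N$]
Let $e_1\leq e_2\leq\cdots$ be the eigenvalues of $-\Delta-1/r$, counted with spin. After dilation by $Z$, the operator $Z^{-2}H_n$ is the non-interacting hydrogenic Hamiltonian plus $Z^{-1}$ times the repulsion. By regular perturbation theory,
$$
Z^{-2}I\to|e_N|,\qquad Z^{-2}I_2\to|e_N|+|e_{N-1}|\geq2|e_N| .
$$
Along subsequences, the dilated ground states converge in $L^2$ to a non-interacting ground state. This state occupies the shell of energy $e_N$, so its radial density satisfies $\sigma_\infty(r)\geq c\,e^{-2\sqrt{|e_N|}\,r}$ for large $r$.

Suppose that $\kappa/Z\geq a$ along such a subsequence. By the monotonicity of \eqref{eq:mono}, the dilated radial densities $\tilde\sigma$ are such that $r^{-C}e^{2ar}\tilde\sigma(r)$ is non-increasing on $[C,\infty)$. The same is then true of $\sigma_\infty$, which forces $a^2\leq|e_N|$. Since $\kappa^2\geq I$, we obtain $\kappa^2/I\to1$.

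If $e_{N-1}<e_N$, then $E_{N-1}$ is separated from the rest of the spectrum of $H_{N-1}$ by a gap of order $Z^2$. By Theorem~\ref{thm:tail}, $E_N+\kappa^2=E_{N-1}+o(Z^2)$ is an eigenvalue of $H_{N-1}$. So it equals $E_{N-1}$.
\end{proof}

We now let $N/Z\to\lambda\in(0,1)$, and use the following theorem of Lieb and Simon \cite[Sec.~III and IV]{LS}. The Thomas--Fermi density $\varrho$ of mass $\lambda$, for a unit nuclear charge, is radial and compactly supported. If $n/Z\to\lambda$, and if the normalized $n$-electron states $\Phi$ have energy $E_n+o(Z^{7/3})$, then
\begin{equation}\label{eq:TF}
Z^{-2}\rho_\Phi(Z^{-1/3}\,\cdot\,)\rightharpoonup\varrho\qquad\text{weakly as measures}.
\end{equation}
Let $R$ be the outer radius of the support of $\varrho$, and set $\eps_{\rm TF}=(1-\lambda)/R$.

\begin{lemma}\label{lem:bind}
If $n/Z\to\lambda$, then $E_n-E_{n+1}\geq(\eps_{\rm TF}-o(1))Z^{4/3}$.
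\end{lemma}
Sharper results on this quantity can be found in \cite[Ch.~25]{Iv}. We include a short proof.
\begin{proof}
Let $\Phi$ be a ground state of $H_n$. Fix $R<R_1<R_2$ and $L>0$, and put $\delta=LZ^{-2/3}$. For $\ba$ in the shell $R_1\leq Z^{1/3}|\ba|\leq R_2$, set
$$
\nu(\ba)=\int_{B_{2\delta}(\ba)}\rho_\Phi,\qquad U(\ba)=\int_{\R^3}\frac{\rho_\Phi(\r)}{|\r-\ba|}\dd\r .
$$
By \eqref{eq:TF}, a slightly larger shell contains $o(Z)$ electrons. The volume ratio of the ball to the shell is $O(1/Z)$, so the mean of $\nu$ over the shell is $o(1)$. By Newton's theorem, the mean of $U$ is at most $nZ^{1/3}/R_1$. By Markov's inequality, we can choose $\ba$ such that $\nu=o(1)$ and $U\leq(\lambda/R_1+o(1))Z^{4/3}$.

Let $0\leq\eta\leq1$ vanish on $B_\delta(\ba)$ and equal $1$ outside $B_{2\delta}(\ba)$, with $|\nabla\eta|\leq1/\delta$. The function $\tilde\Phi=\Phi\prod_j\eta(\r_j)$ satisfies
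$$
\|\tilde\Phi\|^2\geq1-\nu,\qquad\langle\tilde\Phi,(H_n-E_n)\tilde\Phi\rangle\leq\nu/\delta^2 .
$$
Add to $\tilde\Phi$ one electron in the Dirichlet ground state of $B_\delta(\ba)$. The supports are disjoint, so there is no exchange term. Using Newton's theorem again, we get
$$
E_{n+1}-E_n\leq\frac{\pi^2}{\delta^2}-\frac Z{|\ba|}+\frac{\nu/\delta^2+U}{1-\nu}
\leq\Big(\frac{\pi^2}{L^2}-\frac1{R_2}+\frac\lambda{R_1}+o(1)\Big)Z^{4/3}.
$$
It remains to let $L\to\infty$ and $R_1,R_2\to R$.
\end{proof}

\begin{lemma}\label{lem:kappa}
We have $\kappa^2\leq(\eps_{\rm TF}+o(1))Z^{4/3}$.
\end{lemma}
\begin{proof}
Suppose that $\kappa>kZ^{2/3}$ along a sequence, with $k^2>\eps_{\rm TF}$. Choose $z>1-\lambda$, and then $\delta>0$ small, such that
$$
k^2>\frac z{R-\delta},\qquad\int\chi_0\varrho>1-z .
$$
Here $0\leq\chi_0\leq1$ is continuous and radial, equals $1$ on $B_{R-3\delta}$, and vanishes outside $B_{R-2\delta}$. For $r\geq r_*=(R-\delta)Z^{-1/3}$, consider the increasing function
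$$
\beta(r)=\Big(k^2Z^{4/3}-\frac{zZ}r\Big)^{1/2},\qquad cZ^{2/3}\leq\beta\leq kZ^{2/3}.
$$
We have $p>\beta$ near infinity. If this held on the whole of $[r_*,\infty)$, the mass of $\rho$ beyond the radius $(R-\delta/2)Z^{-1/3}$ would be at most $Ne^{-c\delta Z^{1/3}}$, contrary to \eqref{eq:TF}. So there is a largest $r_1\geq r_*$ at which $p(r_1)=\beta(r_1)=:p_1$. There,
\begin{equation}\label{eq:touch}
p'(r_1)\geq\beta'(r_1)=\frac{zZ}{2p_1r_1^2}.
\end{equation}

On $[r_1,\infty)$ we have $p\geq p_1$, hence $\int_r^\infty\sigma\leq\sigma(r)/2p_1$. Lemma~\ref{lem:force} with $\chi=0$ gives $p'\leq Z/(2p_1r^2)$ on this interval, so that $p\leq CZ^{2/3}$ there. In turn, this implies $\sigma(r_1)\leq CZ^{2/3}\int_{r_1}^\infty\sigma$. Since $2\langle g,Ag\rangle\leq\sigma''$, we obtain
\begin{equation}\label{eq:cond}
\int_{r_1}^\infty\langle g,Kg\rangle\leq p_1\sigma(r_1)+\frac Z{r_1}\int_{r_1}^\infty\sigma\leq CZ^{4/3}\int_{r_1}^\infty\sigma .
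\end{equation}

Condition the first electron to lie outside $B_{r_1}$. Given its position $\r$ and its spin, let $\Phi$ be the normalized state of the other $N-1$ electrons. By \eqref{eq:cond} and Markov's inequality, $\langle\Phi,K\Phi\rangle\leq Z^{11/6}$ outside an event of conditional probability $O(Z^{-1/2})$. Outside this event, the energy of $\Phi$ is $E_{N-1}+o(Z^{7/3})$, so \eqref{eq:TF} holds uniformly.

Let $\chi=\chi_0(Z^{1/3}\,\cdot\,)$ and
$$
s=\int_{\R^3}\chi(\r')\,\frac{|\r|\,\r\cdot(\r-\r')}{|\r-\r'|^3}\,\rho_\Phi(\r')\dd\r'\geq0 .
$$
The mean of $s$ given $|\r|=t$ is the quantity $S(t)$ of Lemma~\ref{lem:force}. After rescaling, the kernels in this integral form a bounded equicontinuous family, because $Z^{1/3}|\r|\geq R-\delta$ and $Z^{1/3}|\r'|\leq R-2\delta$. Thus \eqref{eq:TF} and Newton's theorem give $s=Z(\int\chi_0\varrho+o(1))$ outside the exceptional event. On that event we only use $s\geq0$. Then \eqref{eq:force} yields
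$$
p'(r_1)\leq\frac{Z\big(1-\int\chi_0\varrho+o(1)\big)}{r_1^2\,\sigma(r_1)}\int_{r_1}^\infty\sigma
\leq\frac{Z\big(1-\int\chi_0\varrho+o(1)\big)}{2p_1r_1^2}.
$$
For $Z$ large, this contradicts \eqref{eq:touch}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:ions}]
Lemma~\ref{lem:bind}, applied with $n=N-1$ and $n=N-2$, gives
$$
I\geq(\eps_{\rm TF}-o(1))Z^{4/3},\qquad I_2\geq(2\eps_{\rm TF}-o(1))Z^{4/3}.
$$
Since $I\leq\kappa^2$, Lemma~\ref{lem:kappa} shows that both $I$ and $\kappa^2$ are asymptotic to $\eps_{\rm TF}Z^{4/3}$. The theorem follows.
\end{proof}

\end{document}
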